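# Infinitesimally Euclidean planar metric spaces, without area bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lytchak and Soultanis proved that a length surface of locally finite area is (universally) infinitesimally Hilbertian exactly when its 2-rectifiable subsets have Euclidean tangents. We remove the area, length and manifold hypotheses. A separable, locally complete metric space that locally injects continuously into the plane is universally infinitesimally Hilbertian if and only if the 2-rectifiable subsets of its induced length metric have Euclidean tangents. For surfaces of locally finite area, we show that the original theorem holds verbatim with "length space" weakened to "bounded turning". The main tool is a metric version of Moore's triod theorem, which takes the place of uniformization.

## 1. Introduction

Throughout, $(X,d)$ is a separable, locally complete metric space. It is therefore open in its completion, and Polish. Measures are Borel and locally finite. We write $W^{1,p}$ for the Newtonian Sobolev space and $|Df|_p$ for the minimal $p$-weak upper gradient. The space $(X,d,\mu)$ is *infinitesimally Hilbertian* if $W^{1,2}(X,\mu)$ is a Hilbert space [Gi]. A seminorm is *Euclidean* if its square is a quadratic form.

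### Known results

Consider the following conditions.

- **(ET)** For every $u\in W^{1,2}(\mathbb D,X)$, the approximate metric differential of $u$ is Euclidean almost everywhere [LW].
- **(H)** $(X,d,\mathcal H^2)$ is infinitesimally Hilbertian.
- **(U)** $(X,d,\mu)$ is infinitesimally Hilbertian for every measure $\mu$.
- **(R)** Every countably 2-rectifiable subset of $X$ has Euclidean approximate tangent planes [AK] at $\mathcal H^2$-almost every point.

A *metric surface* is a metric space homeomorphic to a surface without boundary on which $\mathcal H^2$ is locally finite. The main theorem of Lytchak and Soultanis [LS, Theorem 1.1] says that (ET), (H) and (R) are equivalent for metric surfaces that are length spaces. They also prove that (ET), (H) and (U) are equivalent for all metric surfaces [LS, Theorems 1.2 and 1.3]. Their proofs use the uniformization theorems of Ntalampekos–Romney and Meier–Wenger, which require locally finite area.

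For general complete spaces, Núñez-Zimbrón, Pasqualetto and Soultanis [NPS] proved that (U) implies (ET), and that an infinitesimal splitting property implies (U). Eriksson-Bique and Soultanis [ES] bounded the dimension of the Sobolev differentiable structure by the Hausdorff dimension. Rectifiability has been deduced from independent families of curves in two settings relevant here. Bate and Weigt [BW] assume finite Hausdorff measure. David and Kleiner [DK] assume a pointwise doubling measure whose blow-ups are topological planes.

### New results

Call $X$ *locally planar* if every point has a neighbourhood that admits a continuous injection into $\mathbb R^2$. This covers every compatible metric on a surface, with or without boundary, and on a Sierpiński carpet. The space need not be doubling, and its Hausdorff dimension may be infinite.

Let $d_\ell(x,y)\in[0,\infty]$ be the infimum of the lengths of curves from $x$ to $y$. We use the following condition, where $\operatorname{md}$ denotes the metric differential.

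- **(R$_\ell$)** For every compact $K\subset\mathbb R^2$ and every Lipschitz map $\alpha:K\to(X,d_\ell)$, the seminorm $\operatorname{md}_z\alpha$ is Euclidean for almost every $z\in K$.

By Kirchheim's theorem, recalled below, this is condition (R) for $(X,d_\ell)$. In a length space it is (R) itself.

**Theorem A.** *A locally planar space satisfies (U) if and only if it satisfies (R$_\ell$). In particular, (U) and (R) are equivalent for every length metric on a surface, with no assumption on area. The implication (U)$\Rightarrow$(R$_\ell$) holds without planarity.*

Say that $X$ is *locally of bounded turning* if every point has a neighbourhood $W$ and a constant $\lambda$ such that any $x,y\in W$ are joined in $X$ by a curve of diameter at most $\lambda d(x,y)$. The curve need not be rectifiable. Length spaces, linearly locally contractible spaces and quasispheres have this property. The next theorem therefore contains [LS, Theorem 1.1].

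**Theorem B.** *For every metric surface, (ET), (H), (U) and (R$_\ell$) are equivalent. If the surface is locally of bounded turning, they are also equivalent to (R).*

Theorem A rests on a structure theorem valid for all measures. A *patch* is a map $\alpha:K\to X$, with $K\subset\mathbb R^2$ compact, such that for some $L$
$$L^{-1}|a-b|\le d(\alpha(a),\alpha(b))\le d_\ell(\alpha(a),\alpha(b))\le L|a-b|\qquad(a,b\in K).$$
The $p$-weak charts of [ES] are recalled in Section 2.

**Theorem C.** *Let $X$ be complete and locally planar, let $\mu$ be finite on bounded sets, and let $1\le p<\infty$.*

*(a) Every $p$-weak chart has dimension at most 2, and countably many charts cover $\mu$-almost all of $X$.*

*(b) If $(U,\varphi)$ is a two-dimensional chart, then $\mu|_U\ll\mathcal H^2$. Moreover, $\mu$-almost all of $U$ is covered by the images of countably many patches $\alpha$ with $\varphi\circ\alpha=\mathrm{id}$.*

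*(c) If $p>1$, then for each such patch $\alpha:K\to X$ and each $\xi\in(\mathbb R^2)^*$,*
$$|D(\xi\circ\varphi)|_p(x)=(\operatorname{md}_{\varphi(x)}\alpha)^*(\xi)\quad\text{for $\mu$-a.e. }x\in U\cap\alpha(K).$$

The same method applies to Alberti representations, as defined in [Ba1, DK].

**Theorem D.** *Let $X$ be complete, locally planar and locally of bounded turning. Suppose a nonzero measure $\mu$ has $n$ $\varphi$-independent Alberti representations for a Lipschitz map $\varphi:X\to\mathbb R^n$. Then $n\le2$, and if $n=2$ then $\mu$ is 2-rectifiable.*

This extends [DK, Corollary 1.5]. That result assumes that $X$ is a doubling, linearly locally contractible surface, and that $\mu$ is pointwise doubling and vanishes on porous sets.

In Theorem A, condition (R$_\ell$) cannot be replaced by (ET), even for surfaces of $\sigma$-finite area.

**Proposition E.** *There is a countably 2-rectifiable proper geodesic space, homeomorphic to $\mathbb R^2$, that satisfies (ET) but neither (R) nor (U).*

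Theorem A also fails for 3-manifolds: a Heisenberg group with a non-Riemannian sub-Finsler metric satisfies (R) vacuously but does not satisfy (U). See [LS, Section 2.2].

## 2. Preliminaries

### Results used

**Metric differentials** [Ki, AK]. Let $\alpha$ be a Lipschitz map from a compact set $K\subset\mathbb R^2$ to a metric space. At almost every density point $z$ of $K$ there is a seminorm $s_z=\operatorname{md}_z\alpha$, Borel in $z$, with
$$d(\alpha(a),\alpha(z))=s_z(a-z)+o(|a-z|)\qquad(a\in K).$$
Up to a null set, the set where $s_z$ is a norm is a countable union of compact sets on which $\alpha$ is bi-Lipschitz. For bi-Lipschitz $\alpha$, the normed plane $(\mathbb R^2,s_z)$ is the approximate tangent plane at $\alpha(z)$. Its isometry class is $\mathcal H^2$-almost everywhere independent of the parametrization.

**Sobolev spaces.** Minimal weak upper gradients are unchanged by restriction to open sets [BB, Chapter 2]. In (F1)–(F5), $X$ is complete and $\mu$ is finite on bounded sets.

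**(F1)** [ES, Lemmas 4.1–4.3]. For Lipschitz $\varphi:X\to\mathbb R^n$ there is a Borel family of seminorms $\Phi^x$ on $(\mathbb R^n)^*$ such that, for each $\xi$, we have $\Phi^x(\xi)=|D(\xi\circ\varphi)|_p(x)$ almost everywhere.

The map $\varphi$ is *$p$-independent* on a Borel set $U$ if $\Phi^x$ is a norm for a.e. $x\in U$. The pair $(U,\varphi)$ is a *$p$-weak chart of dimension $n\ge0$* if, in addition, $\mu(U)>0$ and no Lipschitz map to $\mathbb R^m$ with $m>n$ is $p$-independent on a subset of $U$ of positive measure.

**(F2)** [ES, Theorem 1.7, Proposition 4.4, Corollary 6.7]. On a chart, each $f\in W^{1,p}$ has a measurable differential $d_xf\in(\mathbb R^n)^*$, linear in $f$, with $|Df|_p(x)=\Phi^x(d_xf)$ a.e. If countably many charts cover almost all of $X$ and $p>1$, then $W^{1,p}$ is reflexive.

**(F3)** If $\varphi$ is $p$-independent on $U$, then $\varphi_*(\mu|_U)\ll\mathcal L^n$. See the proof of [ES, Proposition 4.13], or [GG, Theorem 3.5]. This rests on [DR].

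**(F4)** [AGS]. If $p>1$ and $f\in W^{1,p}$, there are Lipschitz functions $f_k$ with $f_k\to f$ and $\operatorname{lip}f_k\to|Df|_p$ in $L^p(\mu)$. Here $\operatorname{lip}f(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$.

**(F5)** [Gi, Section 4.3]. If $W^{1,2}$ is a Hilbert space, then for all $f,g\in W^{1,2}$,
$$|D(f+g)|_2^2+|D(f-g)|_2^2=2|Df|_2^2+2|Dg|_2^2\quad\mu\text{-a.e.}\tag{1}$$

We also use the universal measurability of analytic sets and the Jankov–von Neumann selection theorem [Ke].

### Two lemmas on patches

The first lemma fills the gaps in curve fragments, as in [LS, Section 3.3].

**Lemma 2.1.** *Let $\alpha:K\to(X,d_\ell)$ be $L$-Lipschitz, where $K\subset\overline B(0,R)\subset\mathbb R^2$ is compact and nonempty. Put $I=[-R,R]$.*

*(a) For each unit vector $v$ there is a Lebesgue measurable family of $2L$-Lipschitz curves $\gamma_{v,y}:I\to X$, $y\in I$, such that*
$$\gamma_{v,y}(t)=\alpha(tv+yv^\perp)\quad\text{whenever }tv+yv^\perp\in K.\tag{2}$$

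*(b) The metric differentials of $\alpha$ with respect to $d$ and $d_\ell$ agree almost everywhere.*

*Proof.* (a) Formula (2) defines the curve on a compact subset of $I$. If this subset is empty, take a constant curve. Otherwise, fill each gap $(a,b)$ with a constant-speed curve of length at most $2L(b-a)$, and extend by constants at the two ends.

The admissible pairs $(y,\gamma)$ form a Borel subset of $I\times C(I,X)$. Indeed, being $2L$-Lipschitz is a closed condition. By compactness, so is the condition that (2) fails by distance at least $1/k$ for some $t$. The selection theorem now gives a measurable family.

(b) For a Lipschitz curve $\gamma$ with metric speed $|\gamma'|$,
$$d(\gamma(s),\gamma(t))\le d_\ell(\gamma(s),\gamma(t))\le\int_s^t|\gamma'|.$$
So its speeds in the two metrics agree a.e. For a.e. $y$ and a.e. $t$ with $z=tv+yv^\perp\in K$, the speed of $\gamma_{v,y}$ at $t$ in either metric equals the corresponding $\operatorname{md}_z\alpha(v)$. Apply Fubini's theorem and let $v$ range over a countable dense set. ∎

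Degenerate seminorms on $\mathbb R^2$ are Euclidean. Lemma 2.1(b) and Kirchheim's decomposition therefore show that **(R$_\ell$) holds if and only if every patch has Euclidean metric differential almost everywhere**.

For a patch $\alpha:K\to X$ and a Lipschitz function $f$ on $X$, let $K_f\subset K$ be a Borel set of full Lebesgue measure consisting of density points at which $s_z=\operatorname{md}_z\alpha$ exists and $f\circ\alpha$ is differentiable. At these points $s_z$ is a norm. Denote the derivative of $f\circ\alpha$ by $\omega_f(z)$. The next lemma is a variant of the first half of [LS, Lemma 3.1].

**Lemma 2.2.** *For $z\in K_f$ we have $s_z^*(\omega_f(z))\le\operatorname{lip}f(\alpha(z))$. For every $\mu$ and $p$,*
$$|Df|_p(\alpha(z))\le s_z^*(\omega_f(z))\quad\text{for $\mu$-a.e. }\alpha(z)\in\alpha(K_f).$$

*Proof.* A density point $z$ can be approached within $K$ from any limiting direction $v$. The corresponding difference quotients of $f$ tend to $|\omega_f(z)v|/s_z(v)$. This proves the first claim.

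Let $\varphi:X\to\mathbb R^2$ be a Lipschitz extension of $\alpha^{-1}$, and let $\gamma$ be a curve parametrized by arclength. Almost every $t\in\gamma^{-1}(\alpha(K_f))$ is an accumulation point of this set at which $w=(\varphi\circ\gamma)'(t)$ and $(f\circ\gamma)'(t)$ exist. Put $z=\varphi(\gamma(t))$. Taking difference quotients within this set gives
$$(f\circ\gamma)'(t)=\omega_f(z)w,\qquad s_z(w)\le1.$$
Hence the function equal to $s_z^*(\omega_f(z))$ at $\alpha(z)\in\alpha(K_f)$, and to $\operatorname{Lip}(f)$ elsewhere, is a bounded upper gradient of $f$. ∎

## 3. A metric triod theorem

Moore [Mo] proved that a family of pairwise disjoint triods in the plane is countable. We need the more precise fact that two nearby triods meet along *differently labelled* legs. The proof is the classical deleted-product argument from embedding theory, going back to van Kampen and Flores.

**Lemma 3.1.** *Let $\sigma_i,\tau_i:[0,\delta]\to\mathbb R^2$, $i=1,2,3$, be continuous, with $\sigma_i(0)$ and $\tau_i(0)$ each independent of $i$. Suppose that*
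$$|\sigma_j(t)-\tau_j(t)|<|\sigma_i(s)-\sigma_j(t)|\quad\text{whenever }i\ne j\text{ and }\max(s,t)=\delta.$$
*Then $\sigma_i(s)=\tau_j(t)$ for some $i\neq j$ and some $s,t\in[0,\delta]$.*

*Proof.* Let $e_1,e_2,e_3$ be the cube roots of unity. The six rhombi
$$\{se_i-te_j:0\le s,t\le\delta\},\qquad i\ne j,$$
occupy six consecutive sectors of angle $\pi/3$. Their union $\Sigma$ is a centrally symmetric six-pointed star. Its boundary is given by $\max(s,t)=\delta$, and radial projection identifies $\partial\Sigma$ with $S^1$, preserving antipodes. Define
$$F(se_i-te_j)=\sigma_i(s)-\tau_j(t),\qquad G(se_i-te_j)=\sigma_i(s)-\sigma_j(t).$$
The formulas agree on shared edges, so $F$ and $G$ are continuous on $\Sigma$.

The map $G$ is odd, and $|F-G|<|G|$ on $\partial\Sigma$. By Borsuk's theorem, $G|_{\partial\Sigma}$ has odd winding number about $0$. Hence so does $F|_{\partial\Sigma}$, and $F$ has a zero in $\Sigma$. ∎

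Let $\rho$ be either $d$ or $d_\ell$, and let $\varphi:X\to\mathbb R^2$ be Lipschitz. Call $x$ a *$(\varphi,\rho)$-vertex* if there are three continuous curves $\gamma_i$ starting at $x$ such that, as $t\downarrow0$,
$$\rho(x,\gamma_i(t))=O(t),\qquad\varphi(\gamma_i(t))=\varphi(x)+tv_i+o(t),$$
where $v_1,v_2,v_3$ are nonzero and lie on three different rays from the origin.

**Theorem 3.2.** *Let $X$ be locally planar. The set of $(\varphi,\rho)$-vertices is a countable union of sets $A$, each satisfying*
$$\rho(x,y)\le C_A|\varphi(x)-\varphi(y)|\qquad(x,y\in A).\tag{3}$$
*If $\rho=d_\ell$, it is covered by the images of countably many patches $\alpha$ with $\varphi\circ\alpha=\mathrm{id}$.*

*Proof.* Fix a countable open cover of $X$ by sets $W$ with continuous injections $h_W:W\to\mathbb R^2$. For each vertex $x$, choose curves $\gamma_i^x$ and vectors $v_i$ as in the definition. The number
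$$m=\min\{|sv_i-tv_j|:\ i\ne j,\ s,t\ge0,\ s+t=1\}$$
is positive. Choose a rational $c\in(0,m/3)$ and vectors $q_i\in\mathbb Q^2$ with $|q_i-v_i|<c/2$. Then
$$|sq_i-tq_j|\ge2c(s+t)\qquad(i\ne j,\ s,t\ge0).\tag{4}$$
Next choose $W$, an integer $M$ and a rational $\delta>0$ such that, for $0\le t\le\delta$,
$$\gamma_i^x(t)\in W,\qquad\rho(x,\gamma_i^x(t))\le Mt,\qquad|\varphi(\gamma_i^x(t))-\varphi(x)-tq_i|\le ct.\tag{5}$$
There are countably many possible data $(c,q_1,q_2,q_3,W,M,\delta)$. We may therefore restrict to vertices with the same data.

Suppose $x,y$ are two such vertices and $\gamma_i^x(s)=\gamma_j^y(t)$, where $i\neq j$ and $s,t\le\delta$. Then (4) and (5) give
$$|\varphi(x)-\varphi(y)|\ge c(s+t)\ge\frac cM\,\rho(x,y).\tag{6}$$
For $x=y$ this forces $s=t=0$. Put $\sigma_i^x=h_W\circ\gamma_i^x|_{[0,\delta]}$. By injectivity of $h_W$ and compactness, there is an integer $k=k(x)$ with
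$$|\sigma_i^x(s)-\sigma_j^x(t)|\ge1/k\quad\text{whenever }i\ne j\text{ and }\max(s,t)=\delta.$$
Partition the vertices according to $k$. Since $C([0,\delta],\mathbb R^2)^3$ is separable, we can partition further into countably many sets $A$ such that $\|\sigma_j^x-\sigma_j^y\|_\infty<1/k$ for all $x,y\in A$ and all $j$.

For any $x,y\in A$, Lemma 3.1 now gives an intersection $\gamma_i^x(s)=\gamma_j^y(t)$ with $i\ne j$. So (6) proves (3).

Now let $\rho=d_\ell$. After subdividing, we may assume that the $d$-closure $\overline A$ is bounded and complete. If $x_n\in A$ converges to $x$ in $d$, then $(x_n)$ is $d_\ell$-Cauchy by (3). Pass to a subsequence with summable consecutive $d_\ell$-distances and concatenate almost shortest curves. The resulting curve has finite length and ends at $x$, so $d_\ell(x_n,x)\to0$.

Thus (3) holds on $\overline A$, and $\varphi|_{\overline A}$ is bi-Lipschitz for both metrics. Its image is bounded and complete, hence compact, and its inverse is a patch. ∎

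To find vertices we use the set of velocities
$$V_\varphi(x)=\{(\varphi\circ\gamma)'(0):\ \gamma:[-1,1]\to X\text{ is 1-Lipschitz},\ \gamma(0)=x,\ \text{and the derivative exists}\}.$$
This set is bounded and symmetric, and contains $0$. The set $\{(x,v):v\in V_\varphi(x)\}$ is analytic, being a Borel image of a Borel subset of $C([-1,1],X)$.

If $V_\varphi(x)$ contains linearly independent vectors $v,w$, then $x$ is a $(\varphi,d_\ell)$-vertex, with velocities $v,-v,w$. We obtain the following statement, which involves no measure.

**Corollary 3.3.** *If $X$ is locally planar, the set $\{x:V_\varphi(x)\text{ spans }\mathbb R^2\}$ is covered by the images of countably many patches $\alpha$ with $\varphi\circ\alpha=\mathrm{id}$.*

## 4. Proof of Theorem C

**Proof of (b).** We only assume that $\varphi:X\to\mathbb R^2$ is $p$-independent on $U$. Define seminorms
$$G^x(\xi)=\sup\{|\xi(v)|:v\in V_\varphi(x)\}.$$
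For fixed $\xi$, the sets $\{x:G^x(\xi)>c\}$ are analytic. Hence there is a bounded Borel function $g_\xi$ with $g_\xi(x)\ge G^x(\xi)$ everywhere and equality $\mu$-a.e.

If $\gamma$ is parametrized by arclength, then $(\varphi\circ\gamma)'(t)\in V_\varphi(\gamma(t))$ for a.e. $t$. So $g_\xi$ is an upper gradient of $\xi\circ\varphi$. Using rational $\xi$ and continuity, we get $\Phi^x\le G^x$ for $\mu$-a.e. $x$.

Thus, for a.e. $x\in U$, the seminorm $G^x$ is a norm, which means that $V_\varphi(x)$ spans $\mathbb R^2$. Corollary 3.3 provides the patches. Finally, $\varphi$ maps $\mathcal H^2$-null sets to Lebesgue null sets, so (F3) gives $\mu|_U\ll\mathcal H^2$.

**Proof of (a).** Suppose $\psi:X\to\mathbb R^n$, with $n\ge3$, is $p$-independent on a set $U$ of positive measure. Then $(\psi_1,\psi_2)$ is also $p$-independent on $U$. By the argument above, $\mu|_U$ is concentrated on countably many images of patches. Their images under $\psi$ are $\mathcal L^n$-null, contradicting (F3).

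In any Borel set of positive measure we can therefore choose a $p$-independent pair of the largest possible dimension, and this pair is a chart. A maximal disjoint family of charts is countable and covers almost all of $X$.

**Proof of (c).** Put $E=U\cap\alpha(K)$, and write $z=\varphi(x)$ for $x\in E$. By (F3), any statement that holds for Lebesgue-a.e. $z\in K$ holds for $\mu$-a.e. $x\in E$. Since $\omega_{\xi\circ\varphi}=\xi$, Lemma 2.2 gives $\Phi^x(\xi)\le s_z^*(\xi)$ a.e. on $E$.

For the reverse inequality, let $h$ be any Lipschitz function. Applying Lemma 2.2 to $h-\eta\circ\varphi$ gives, a.e. on $E$ and for all rational covectors $\eta$,
$$\big||Dh|_p(x)-\Phi^x(\eta)\big|\le s_z^*(\omega_h(z)-\eta).$$
Letting $\eta\to\omega_h(z)$ yields
$$|Dh|_p(x)=\Phi^x(\omega_h(z))\quad\text{a.e. on }E.\tag{7}$$

Let $f$ be a Lipschitz function of bounded support that equals $\xi\circ\varphi$ near $\alpha(K)$, and take $f_k$ as in (F4). This sequence is bounded in $W^{1,p}$, which is reflexive by (a) and (F2). So $f_k\rightharpoonup f$. By Mazur's lemma, there are convex combinations $h_k$ of $\{f_j:j\ge k\}$ converging to $f$ in $W^{1,p}$. The same combinations $g_k$ of the functions $\operatorname{lip}f_j$ satisfy $\operatorname{lip}h_k\le g_k$ and $g_k\to|Df|_p$ in $L^p$.

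Pass to a subsequence along which $|D(h_k-f)|_p\to0$ and $g_k\to|Df|_p$ almost everywhere. By (7), $\Phi^x(\omega_{h_k}(z)-\xi)\to0$ a.e. on $E$. Since $\Phi^x$ is a norm, $\omega_{h_k}(z)\to\xi$. The first part of Lemma 2.2 now gives
$$s_z^*(\xi)=\lim_k s_z^*(\omega_{h_k}(z))\le\lim_k g_k(x)=\Phi^x(\xi)\quad\text{a.e. on }E.\qquad∎$$

**Corollary 4.1.** *Under the hypotheses of Theorem C, $W^{1,p}(X,\mu)$ is reflexive for $1<p<\infty$, and $W^{1,2}(X,\mu)$ is $\sqrt2$-isomorphic to a Hilbert space. If $\mu$ is Ahlfors $Q$-regular with $Q\ne2$, then $W^{1,2}(X,\mu)$ is a Hilbert space.*

*Proof.* Reflexivity follows from (F2). For the second claim, replace each $\Phi^x$ by the Euclidean norm of its John ellipse. This norm depends continuously on $\Phi^x$, and it lies between $\Phi^x$ and $\sqrt2\,\Phi^x$ in dimension at most 2.

If $Q<2$, then $\mathcal H^2(X)=0$. If $Q>2$, then $\mu$ vanishes on images of patches. In both cases Theorem C(b) excludes two-dimensional charts, and norms in dimension at most one are Euclidean. ∎

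## 5. Proof of Theorem A

**(R$_\ell$) implies (U).** Let $\mu$ be a measure on $X$. Cover $X$ by countably many open balls $B$ whose corresponding closed balls $Y$ are complete and have finite measure. Each $Y$ is locally planar, and every patch in $Y$ is a patch in $X$.

Apply Theorem C to $(Y,d,\mu|_Y)$ with $p=2$. On charts of dimension at most one, the norms $\Phi^x$ are Euclidean. On two-dimensional charts they are Euclidean almost everywhere by Theorem C(c), condition (R$_\ell$) and (F3).

By (F2), identity (1) holds for all functions in $W^{1,2}(Y)$. Minimal weak upper gradients computed in $X$ and in $Y$ agree a.e. on $B$. Hence (1) holds a.e. on $X$ for all $f,g\in W^{1,2}(X,\mu)$. Integrating shows that the Banach space $W^{1,2}(X,\mu)$ is a Hilbert space.

**(U) implies (R$_\ell$).** Here $X$ need not be locally planar. Let $\alpha:K\to X$ be a patch with constant $L$, and let $\varphi$ be a bounded Lipschitz extension of $\alpha^{-1}$. Choose a dense sequence of unit vectors $v_k$, and take the curves from Lemma 2.1.

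Let $\mu_k$ be the image of Lebesgue measure on $I^2$ under $(t,y)\mapsto\gamma_{v_k,y}(t)$, and set
$$\mu=\sum_{k\ge1}2^{-k}\mu_k.$$
This is a finite measure, and $\mu\ge\alpha_*(\mathcal L^2|_K)$. We claim that for every $\xi$, the function $f=\xi\circ\varphi$ satisfies
$$|Df|_2(\alpha(z))=s_z^*(\xi)\quad\text{for a.e. }z\in K.\tag{8}$$
The inequality $\le$ follows from Lemma 2.2.

For the other inequality, let $\Gamma$ be a curve family of zero 2-modulus. There is a nonnegative Borel function $g\in L^2(\mu)$ with infinite integral along every curve in $\Gamma$. But
$$\int_I\int_{\gamma_{v_k,y}}g\,ds\,dy\le2L\int g\,d\mu_k\le 2^{k+1}L\int g\,d\mu<\infty.$$
So $\gamma_{v_k,y}\notin\Gamma$ for a.e. $y$. Consequently, for a.e. $y$, the curve $\gamma=\gamma_{v_k,y}$ satisfies
$$|(f\circ\gamma)'(t)|\le|Df|_2(\gamma(t))\,|\gamma'|(t)\quad\text{for a.e. }t.$$
By (2) and Fubini's theorem, this gives
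$$|\xi(v_k)|\le|Df|_2(\alpha(z))\,s_z(v_k)\quad\text{for a.e. }z\in K.$$
Dividing by $s_z(v_k)$ and taking the supremum over $k$ proves (8).

The space $X$ is open and of full $\mu$-measure in its completion $\widehat X$. Restriction therefore embeds $W^{1,2}(\widehat X,\mu)$ isometrically in $W^{1,2}(X,\mu)$, which is a Hilbert space by (U). Hence (F5) gives (1) for the functions $\xi\circ\varphi$.

By (8), for a.e. $z\in K$ the norm $s_z^*$ satisfies the parallelogram law on all rational covectors. So $s_z^*$, and hence $s_z$, is Euclidean. ∎

## 6. Bounded turning: Theorems B and D

**Lemma 6.1.** *Let $X$ be locally of bounded turning. Let $\varphi:X\to\mathbb R^n$ and $\beta:C\to X$ be Lipschitz, with $C\subset\mathbb R$ compact. Suppose $t_0$ is a density point of $C$ at which $\varphi\circ\beta$ has derivative $v$. Then there is a continuous curve $\gamma$, defined near $t_0$, with*
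$$\gamma(t_0)=\beta(t_0),\qquad d(\gamma(t),\gamma(t_0))=O(|t-t_0|),\qquad(\varphi\circ\gamma)'(t_0)=v.$$

*Proof.* Near $t_0$, extend $\beta$ across each gap $(a,b)$ of $C$ by a curve of diameter at most $\lambda\operatorname{Lip}(\beta)(b-a)$. Only finitely many gaps exceed any given length, so the extension $\gamma$ is continuous.

If $t$ lies in a gap $(a,b)$, the density of $C$ at $t_0$ gives $b-a=o(|t-t_0|)$ as $t\to t_0$. Thus both $|t-a|$ and $d(\gamma(t),\beta(a))$ are $o(|t-t_0|)$, and the claims follow. ∎

**Proposition 6.2.** *In a metric surface that is locally of bounded turning, every countably 2-rectifiable set is covered, up to an $\mathcal H^2$-null set, by countably many images of patches.*

*Proof.* It suffices to treat $\beta(K)$, where $K\subset\mathbb R^2$ is compact, $\beta:K\to(X,d)$ is bi-Lipschitz, and $\beta(K)$ lies in the interior of a closed topological disc $W$. Note that $\mathcal H^2(W)<\infty$. Extend $\beta^{-1}$ to a Lipschitz map $\varphi=(\varphi_1,\varphi_2)$, and put
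$$\Lambda_a=W\cap\varphi_1^{-1}(a).$$

*Step 1: for a.e. $(a,b)\in K$, the component of $x=\beta(a,b)$ in $\Lambda_a$ is not a point.*

We may assume that $a$ is a density point of $\{t:(t,b)\in K\}$. Lemma 6.1, applied to $t\mapsto\beta(t,b)$, gives a curve $\gamma:[a-\delta,a+\delta]\to\operatorname{int}W$ with $\gamma(a)=x$, such that $\varphi_1(\gamma(t))-a$ has the sign of $t-a$.

Zoretti's theorem [Wh] states that a component of a compact planar set is enclosed by Jordan curves that avoid the set and lie arbitrarily close to the component. If the component were $\{x\}$, there would thus be a Jordan curve $J\subset W\setminus\Lambda_a$ enclosing $x$ but neither endpoint of $\gamma$. Both halves of $\gamma$ would meet $J$. Then $\varphi_1-a$ would take both signs on the connected set $J$ without vanishing, which is impossible.

*Step 2: for a.e. $z\in K$, the set $V_\varphi(\beta(z))$ contains a nonzero vertical vector.*

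By Eilenberg's coarea inequality [Fe, 2.10.25], $\mathcal H^1(\Lambda_a)<\infty$ for a.e. $a$. For such $a$, the set $\Lambda_a$ has only countably many components that are not points. Each is a continuum of finite length, hence the image of a 1-Lipschitz curve $\sigma$ on a compact interval [AT, Section 4.4].

Consider the endpoints of this interval together with the parameters where $(\varphi_2\circ\sigma)'$ is zero or undefined. The Lipschitz function $\varphi_2\circ\sigma$ maps this set to a null set. Together with Step 1, this shows that for a.e. $a$, and a.e. $b$ with $(a,b)\in K$, we have $\beta(a,b)=\sigma(t)$ for one of these curves and an interior parameter $t$ with
$$(\varphi\circ\sigma)'(t)=(0,c),\qquad c\ne0.$$
The set of $z$ with the asserted property is analytic, so Fubini's theorem completes Step 2.

Exchanging the coordinates, $V_\varphi(\beta(z))$ also contains a nonzero horizontal vector for a.e. $z$. Corollary 3.3 finishes the proof. ∎

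**Proof of Theorem B.** Conditions (ET), (H) and (U) are equivalent by [LS, Theorems 1.2 and 1.3]. Theorem A adds (R$_\ell$).

Patches are bi-Lipschitz for $d$, so (R) implies (R$_\ell$). Under bounded turning, the converse follows from Proposition 6.2, because approximate tangent planes are almost everywhere independent of the parametrization. ∎

**Proof of Theorem D.** We use two known consequences of having $n$ $\varphi$-independent Alberti representations.

First, through $\mu$-a.e. point $x$ there are $n$ Lipschitz fragments $\beta_i:C_i\to X$ with $\beta_i(t_i)=x$, where $t_i$ is a density point of $C_i$ and the vectors $(\varphi\circ\beta_i)'(t_i)$ are linearly independent [Ba1, Section 2]. Second, $\varphi_*\mu\ll\mathcal L^n$; see [DMR] and [Ba2, Section 2].

Suppose $n\ge2$ and put $\psi=(\varphi_1,\varphi_2)$. At a.e. $x$, two of the vectors $(\psi\circ\beta_i)'(t_i)$ are independent. By Lemma 6.1, $x$ is a $(\psi,d)$-vertex. By Theorem 3.2, $\mu$ is concentrated on countably many sets on which $\psi$ is bi-Lipschitz, so $\mu$ is 2-rectifiable.

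If $n\ge3$, the images of these sets under $\varphi$ are $\mathcal L^n$-null, which is a contradiction. ∎

## 7. Proof of Proposition E

**Construction.** Choose pairwise disjoint closed squares $S_j\subset(0,1)^2$ with dense union and with side lengths $r_j$ satisfying $\sum r_j^2<1$. Choose integers $N_j\ge1/r_j$. Divide $S_j$ into $N_j^2$ congruent squares, and call their interiors *cells of type $j$*. Extend the configuration $\mathbb Z^2$-periodically.

The complement $E$ of all cells is closed and has positive Lebesgue measure. Set
$$F(x,v)=\begin{cases}\|v\|_\infty,&x\in E,\\ N_j|v|,&x\text{ in a cell of type }j.\end{cases}$$
Let $d(x,y)$ be the infimum of $\int F(\gamma,\gamma')$ over Euclidean Lipschitz curves from $x$ to $y$, and let $X=(\mathbb R^2,d)$. This is a length space with $d(x,y)\ge\|x-y\|_\infty$. In a cell of type $j$, the metric is locally $N_j$ times the Euclidean one.

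A chord of a square can be replaced by a boundary arc at most twice as long. Doing this in every cell that a segment crosses gives
$$d(x,y)\le\|x-y\|_\infty+2\,\mathcal L^1([x,y]\setminus E)\le3|x-y|\qquad(x,y\in E).\tag{9}$$
If $x\in E$ and $y$ lies in a cell, follow the segment from $y$ towards $x$ until it reaches $E$. This gives
$$d(x,y)\le3|x-y|+\sup_j\min\{N_j|x-y|,\,2r_j\}.$$
The right side tends to zero with $|x-y|$, because $r_j\to0$. So $d$ induces the usual topology. Its closed balls are compact, and hence $X$ is geodesic. By (9) and the description of the cells, $X$ is countably 2-rectifiable.

**Failure of (R) and (U).** The identity on $E\cap[0,1]^2$ is a patch. For each direction, almost every point of $E$ is a density point of $E$ along the line in that direction. By (9), the metric differential of this patch is therefore $\|\cdot\|_\infty$ almost everywhere. So (R) fails, and (U) fails by Theorem A.

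**Property (ET).** Let $u\in W^{1,2}(\mathbb D,X)$, and let $w\in W^{1,2}(\mathbb D,\mathbb R^2)$ be the same map with Euclidean target. Almost everywhere on the preimage of a cell of type $j$, the approximate metric differential of $u$ is $N_j|\nabla w(\cdot)|$, which is Euclidean. Almost everywhere on $w^{-1}(E)$ it is at most $3|\nabla w(\cdot)|$, by (9). Since degenerate seminorms on $\mathbb R^2$ are Euclidean, it suffices to show that $\det\nabla w=0$ a.e. on $w^{-1}(E)$.

Suppose not. By the area formula, $\det\nabla w$ vanishes a.e. on the preimage of the cell boundaries. We can therefore choose $z$ such that:

- $\det\nabla w(z)\neq0$;
- $w(z)$ lies in none of the squares $S_j$ or their translates;
- the maps $r^{-1}(w(z+r\,\cdot)-w(z))$ converge to $\nabla w(z)$ in $W^{1,2}(\mathbb D,\mathbb R^2)$ as $r\to0$.

The last property holds for a.e. $z$ [EG, Section 6.1].

By Fubini's theorem, a subsequence of these maps converges in $W^{1,2}$, and hence uniformly, on some circle about $0$. So there is a disc $B$ about $z$ such that the trace of $w$ on $\partial B$ is continuous and has winding number $\pm1$ about every point of an open disc $V\ni w(z)$.

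Approximate $w$ by smooth maps, in $W^{1,2}(B)$ and uniformly on $\partial B$. The degree formula passes to the limit and gives
$$\int_B\theta(w)\det\nabla w=\pm\int\theta\qquad(\theta\in C_c^\infty(V)).$$
Hence $\int_{w^{-1}(Q)}|\det\nabla w|\ge\mathcal L^2(Q)$ for every cell $Q\subset V$.

On the preimage of a cell of type $j$ we have $|Du|_2^2\ge N_j^2|\det\nabla w|$ a.e. So each copy of $S_j$ contained in $V$ contributes at least $N_j^2r_j^2\ge1$ to $\int_{\mathbb D}|Du|_2^2$.

The squares are dense, $w(z)$ lies in none of them, and only finitely many squares larger than a given size meet $V$. Thus $V$ contains infinitely many squares. This forces $\int_{\mathbb D}|Du|_2^2=\infty$, a contradiction. ∎
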